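\documentclass{amsart}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\JJ}{{\mathbb J}}
\newcommand{\fk}[1]{\mathfrak{#1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rgen}{\rho_{\mathrm{gen}}}
\newcommand{\rmax}{\rho_{\max}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Sums of minimal nilpotent elements in simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

Let $C$ be the minimal nilpotent orbit of a simple Lie algebra $\g$, and
let $kC$ be the set of sums of $k$ elements of $C$. For every $\g$ we
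determine the least $k$ with $kC=\g$. It is
$\max\{4,\lfloor n/2\rfloor\}$ for $\fk{o}_n$, $n\geq7$, and $3,4,6,6,5$
for $G_2,F_4,E_6,E_7,E_8$. It coincides with the least $k$ for which $kC$
is dense, except in types $E_6$ and $E_7$, where it is larger by one.

For $\fk{o}_n$ we also determine every set $kC$, of which Baur and Draisma
had found the closure. The elements of the closure that are missing from
$kC$ are recognised by the ranks of their first three powers.

\section{Introduction and results}

Let $\g$ be a simple Lie algebra over an algebraically closed field $K$ of
characteristic zero, let $G$ be its adjoint group, and let $C$ be the orbit
of a long root vector. The {\em length} $\rho(A)$ of $A\in\g$ is the least
number of elements of $C$ with sum $A$. This is the rank of $A$ with respect
to the variety $\PP C$, but we keep the word rank for matrices. For
$k\geq2$ we have $kC=\{A\mid\rho(A)\leq k\}$, and $\overline{kC}$ is the
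cone over a secant variety of $\PP C$. We write $\rgen$ for the least $k$
with $\overline{kC}=\g$, and $\rmax$ for the least $k$ with $kC=\g$.

The variety $\overline{2C}$ was described by Kaji, Ohno and Yasukura
\cite{KOY,KY}. Baur and Draisma \cite{BD} treated all $k$ in the classical
algebras. In $\fk{sl}_n$ and $\fk{sp}_{2n}$ the length of a matrix is its
rank \cite[Theorem 1.1]{BD}. In $\fk{o}_n$, $n\geq7$, they found the
following closures \cite[Theorem 1.3]{BD}. The variety $\overline{2C}$ is
the closure of the set of semisimple elements with non-zero eigenvalues
$a,a,-a,-a$. The variety $\overline{3C}$ is the closure of the set of
semisimple elements with six distinct non-zero eigenvalues
$\pm a,\pm b,\pm c$, where $a+b+c=0$. For $k\geq4$, the variety
$\overline{kC}$ consists of all elements of rank at most $2k$. They also
determined $2C$ and proved $\rmax\leq\lfloor n/2\rfloor+3$. They left open
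the sets $kC$ for $k\geq3$, the value of $\rmax$, and the exceptional
algebras.

Later work of Omoda \cite{Om} and Panyushev \cite{Pa} concerns the secant
varieties of other nilpotent orbits. For the maximal length, the best
general bound we know is $\rmax\leq2\rgen-1$. It is due to Buczy\'nski, Han,
Mella and Teitler \cite[Theorem 15]{BHMT}, who refined \cite{BT}, and for
$G_2,F_4,E_6,E_7,E_8$ it gives $5,7,9,9,9$. Our first theorem gives the exact
values; its first two columns are from \cite{BD}.

\begin{thm}\label{thm:max}
The generic and maximal lengths are as follows.
\[
\begin{array}{c|cccccccc}
\g&\fk{sl}_n&\fk{sp}_{2n}&\fk{o}_n\ (n\geq7)&G_2&F_4&E_6&E_7&E_8\\ \hline
\rgen&n&2n&\max\{4,\lfloor n/2\rfloor\}&3&4&5&5&5\\
\rmax&n&2n&\max\{4,\lfloor n/2\rfloor\}&3&4&6&6&5
\end{array}
\]
In types $E_6$ and $E_7$, the minuscule coweights have length $6$.
\end{thm}

In the orthogonal case we can compute the length of every element. Put
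\[
Z_k:=\{A\in\fk{o}_n\mid \rk A=2k,\text{ and either }\rk A^2=1,
\text{ or }\rk A^2\leq3\text{ and }A^3\neq0\}.
\]
Up to adding an orthogonal summand of square zero, an element of $Z_k$ is
one of the following: a nilpotent Jordan block of size $3$ or $5$, a
semisimple element of rank $2$, or the direct sum of such a semisimple
element and a nilpotent block of size $3$.

\begin{thm}\label{thm:o}
For $\g=\fk{o}_n$, $n\geq7$, and all $k\geq2$ we have
$kC=\overline{kC}\setminus Z_k$.
\end{thm}

\begin{cor}\label{cor:o}
Let $\g=\fk{o}_n$, $n\geq7$.
\begin{enumerate}
\item A nilpotent element of rank $2k$ has length $k$, unless its partition
is $[3,2^{2k-2},1,\ldots,1]$ or $[5,2^{2k-4},1,\ldots,1]$, in which case it
has length $k+1$.
\item For $k\geq2$, the set $kC$ is closed if and only if $n<4k-3$.
\item For $k\geq4$ and $n\geq4k-3$, the set $\overline{kC}\setminus kC$
contains elements that are not nilpotent.
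\end{enumerate}
\end{cor}

The first statement completes \cite[Theorem 1.6]{BD}. In particular, the
orbits $[3,3,3,1^{n-9}]$ and $[5,2,2,1^{n-9}]$, singled out there as the
first open cases, have lengths $3$ and $4$. The third statement refutes the
suggestion, made at the end of \cite{BD}, that $\overline{kC}\setminus kC$
might always lie in the null cone.

The lower bounds for the exceptional algebras use their secant varieties.
Let $\fk{s}_2,\fk{s}_3,\fk{s}_4$ be subalgebras of types $A_1,A_2,D_4$
generated by long root vectors of a Cartan subalgebra.

\begin{prop}\label{prop:sec}
Let $\g$ be exceptional and $k\in\{2,3,4\}$, with $k\leq3$ for $G_2$. Then
$\overline{kC}=\overline{G\fk{s}_k}$, and its codimension is the dimension
of the centraliser of $\fk{s}_k$:
\[
\begin{array}{c|ccccc}
&G_2&F_4&E_6&E_7&E_8\\ \hline
k=2&3&21&35&66&133\\
k=3&0&8&16&35&78\\
k=4&&0&2&9&28
\end{array}
\]
In types $E_6,E_7,E_8$ we have $\overline{5C}=\g$.
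\end{prop}

We claim no priority for this proposition. The case $k=2$ is in
\cite{KOY}, and \cite{Pa}, which computes first secant varieties through
centralisers, also comments on higher ones.

Section \ref{sec:tools} proves Proposition \ref{prop:sec} and collects the
general tools. Section \ref{sec:o} deals with $\fk{o}_n$, and Section
\ref{sec:exc} with the exceptional algebras. No computer calculations are
used.

\section{Starters: centralisers}\label{sec:tools}

We write $\z(x_1,\ldots,x_k)$ for the common centraliser of
$x_1,\ldots,x_k$ in $\g$. The tangent space to $C$ at $x$ is
$[\g,x]=\z(x)^\perp$. So Terracini's lemma takes the following form: the
differential of the sum map $C^k\to\g$ at $(x_1,\ldots,x_k)$ has image
$\z(x_1,\ldots,x_k)^\perp$.

\begin{proof}[Proof of Proposition \ref{prop:sec}]
Put $\fk{s}=\fk{s}_k$ and write $\g=\fk{s}\oplus\z(\fk{s})\oplus\fk{m}$ as
an $\fk{s}$-module. A root outside $\fk{s}$ pairs with each coroot of
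$\fk{s}$ to $0$ or $\pm1$, so $\fk{m}$ is a sum of minuscule modules. These
have dimension $2,3,8$ for $k=2,3,4$, and a root vector has rank $1,1,2$ on
them. Hence $\dim[\fk{m},x]=\frac1k\dim\fk{m}$ for $x\in C\cap\fk{s}$.

By \cite{BD}, the sum map $(C\cap\fk{s})^k\to\fk{s}$ is dominant. A general
tuple $(x_i)$ therefore has trivial centraliser in $\fk{s}$, and its sum is
invertible on $\fk{m}$. Thus $\z(x_1,\ldots,x_k)=\z(\fk{s})$, and the map
$\fk{m}\to\bigoplus_i[\fk{m},x_i]$ is injective, hence bijective. It follows
that $G\times(C\cap\fk{s})^k\to C^k$ is dominant. This gives both the
description of $\overline{kC}$ and its codimension. Finally, $E_6$, $E_7$
and $E_8$ are generated by five elements of $C$ \cite{CSUW}, and these have
trivial centraliser.
\end{proof}

The next lemma lets a single decomposition serve for all sufficiently large
orbits. It uses the asymptotic cones of Borho and Kraft \cite{BK}.

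\begin{lm}\label{lm:open}
Suppose that $x_1,\ldots,x_k\in C$ have trivial centraliser, and that
$e=\sum x_i$ lies in the closure of every nilpotent orbit of dimension at
least $d$. Then every $A\in\g$ with $\dim GA\geq d$ lies in $kC$.
\end{lm}

\begin{proof}
The sum map is smooth at $(x_i)$, so $kC$ contains a neighbourhood of $e$.
As $kC$ is a $G$-stable cone, it suffices to show that $e$ lies in
$Y=\overline{K^*GA}$. This is clear for nilpotent $A$. Otherwise
$\dim Y=\dim GA+1$, and a homogeneous invariant of positive degree that is
non-zero at $A$ vanishes on $Y$ exactly at the nilpotent elements. There are
finitely many nilpotent orbits, so $Y$ contains one of dimension $\dim GA$.
\end{proof}

\begin{lm}\label{lm:lift}
Let $\g=\bigoplus\g_j$ be a $\ZZ$-grading, and let
$x_1,\ldots,x_k\in C\cap\g_0$ have semisimple sum $s$. Let $d>0$, and let
$e\in\sum_i[x_i,\g_d]$ commute with $s$. If $\z(x_1,\ldots,x_k,e)$ has no
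component of degree less than $-d$, then $s+e\in kC$.
\end{lm}

\begin{proof}
By duality, $\g_j=\sum_i[x_i,\g_j]+[e,\g_{j-d}]$ for $j>d$. Here $\g_{j-d}$
may be replaced by $\g_{j-d}\cap\z(s)$, because
$[e,[s,\g_{j-d}]]\subseteq[s,\g_j]\subseteq\sum_i[x_i,\g_j]$.

We construct conjugates $x_i'\in x_i+\g_{>0}$ of the $x_i$, and a conjugate
$A'\in s+e+\g_{>d}$ of $s+e$, such that $\sum x_i'-A'\in\g_{\geq j}$. For
$j=d+1$, write $e=\sum[y_i,x_i]$ with $y_i\in\g_d$, and take
$x_i'=\exp(\ad y_i)x_i$ and $A'=s+e$. To pass from $j$ to $j+1$, write the
component of degree $j$ of $\sum x_i'-A'$ as $\sum[x_i,y_i]+[y,e]$ with
$y_i\in\g_j$ and $y\in\g_{j-d}\cap\z(s)$. Applying $\exp(\ad y_i)$ to $x_i'$
and $\exp(\ad y)$ to $A'$ removes this component. For large $j$ we obtain
$A'=\sum x_i'$.
\end{proof}

\section{The first course: $\fk{o}_n$}\label{sec:o}

Let $V=K^n$ carry the symmetric form $(.,.)$. We identify $\fk{o}_n$ with
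$\Lambda^2V$ by $(u\wedge v)x=(x,v)u-(x,u)v$. Then $C$ consists of the
non-zero $u\wedge v$ for which $\la u,v\ra$ is totally isotropic.

\subsection{Passage to the symplectic algebra}

Let $(W,\omega)$ be a symplectic space of dimension $2k$. Elements
$X\in\fk{sp}(W)$ correspond to symmetric forms $q(v,w)=\omega(Xv,w)$. We
call $X$ {\em hollow} if $W$ has a symplectic basis
$e_1,f_1,\ldots,e_k,f_k$ such that $q$ vanishes on each plane
$\la e_i,f_i\ra$. (The word is borrowed from a different problem, on
diagonal entries of real matrices; see \cite{DF}.) Conjugacy in $\fk{sp}(W)$
is determined by the Jordan form, and hence so is hollowness.

For a linear map $\phi:W\to V$, the element
$A_\phi=\sum\phi e_i\wedge\phi f_i$ does not depend on the symplectic basis.
Let $X_\phi$ correspond to the pull-back of $(.,.)$. Its rank is the rank of
$(.,.)$ on $\phi W$, and evaluation on the basis gives
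$A_\phi\phi=\phi X_\phi$. By definition,
\begin{equation}\label{eq:crit}
\rho(A)\leq k\iff A=A_\phi\text{ for some $\phi$ with $X_\phi$ hollow.}
\end{equation}
If $\rk A=2k$, then $A=A_\phi$ for some $\phi$, and every such $\phi$ is an
isomorphism onto $\im A$. So in this case
\begin{equation}\label{eq:im}
\rho(A)=k\iff A|_{\im A}\text{ is hollow.}
\end{equation}
Note that $A|_{\im A}$ has rank $\rk A^2$, and that its square is zero if
and only if $A^3=0$.

\begin{prop}\label{prop:hollow}
Let $X\in\fk{sp}_{2k}$.
\begin{enumerate}
\item[(a)] If $\rk X\leq3$, then $X$ is hollow if and only if $X^2=0$ and
$\rk X\neq1$.
\item[(b)] If $k=3$, $\rk X\geq4$, and the eigenvalues of $X$ are
$\pm a,\pm b,\pm c$ with $a+b+c=0$, then $X$ is hollow.
\item[(c)] If $k\geq4$ and $\rk X\geq4$, then $X$ is hollow.
\end{enumerate}
\end{prop}

For $0\neq z\in\ker X$, let $X_z$ be the operator induced on $z^\perp/z$,
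where $\perp$ refers to $\omega$. Its rank is at least $\rk X-2$.

\begin{lm}\label{lm:suff}
Each of the following conditions implies that $X$ is hollow.
\begin{enumerate}
\item $X$ preserves two complementary Lagrangians and is traceless on them.
\item $X^2=0$ and $\rk X\neq1$.
\item $\rk X\neq1$, and $X_z$ is hollow for some $z$.
\item $k=4$, and $X$ preserves a Lagrangian $L$ such that $M=X|_L$ has trace
$\tau\neq0$ and at most two Jordan blocks for each eigenvalue.
\end{enumerate}
\end{lm}

\begin{proof}
We use two standard facts. A traceless matrix is similar to one with zero
diagonal \cite{Fi}, and the isotropic vectors of a symmetric form of rank
different from $1$ span the space.

(1) Take a basis of one Lagrangian in which $X$ has zero diagonal, and the
dual basis of the other.

(2) Choose a Lagrangian $L$ with $\im X\subseteq L\subseteq\ker X$. Take a
basis of $q$-isotropic vectors in a complementary Lagrangian, and the dual
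basis of $L$.

(3) Choose a $q$-isotropic $w$ with $\omega(z,w)=1$. Then $q$ vanishes on
$P=\la z,w\ra$, and $P^\perp\to z^\perp/z$ is an isomorphism respecting both
forms.

(4) There is a plane $U$ with $L=U\oplus MU$. Indeed, the invariant factors
of $M$ have degrees $(4)$, $(3,1)$ or $(2,2)$. If $v$ and $v'$ generate the
cyclic summands, take $\la v,M^2v\ra$, $\la v,Mv+v'\ra$ or $\la v,v'\ra$,
respectively. Let $e_1,e_2$ be a basis of $U$, and put
$e_{i+2}=(M-\tau/2)e_i$. In this basis
\[
M=\begin{bmatrix}\frac\tau2I&*\\ I&D\end{bmatrix},\qquad\tr D=0,
\]
and we can choose $e_1,e_2$ so that $D$ has zero diagonal. Extend to a
symplectic basis. Then $q(L,L)=0$, $q(e_3,f_3)=q(e_4,f_4)=0$, and
$q(e_1,f_3)=q(e_2,f_4)=1$. The symplectic substitution
$f_3\mapsto f_3+te_1$, $f_1\mapsto f_1+te_3$ adds $2t$ to $q(f_3,f_3)$. So we
can make $f_3$ isotropic, and likewise $f_4$. The restriction of $q$ to
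$\la e_1,e_2,f_1,f_2\ra$ corresponds to a block triangular operator with
diagonal blocks $\pm\frac\tau2I$. This operator is semisimple, and it is
hollow by (1).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hollow}]
(a) Sufficiency is Lemma \ref{lm:suff}(2). Conversely, let $X$ be hollow,
and let $\phi$ be the projection onto the non-degenerate quadratic space
$W/\ker X$. Totally isotropic subspaces of this space have dimension at most
one, so $A_\phi=0$. Hence $\phi X=0$, that is, $X^2=0$. The space is spanned
by isotropic vectors, so its dimension is not $1$.

(b) If $abc\neq0$, apply Lemma \ref{lm:suff}(1) to the sum of the
generalised eigenspaces of $a,b,c$. The same statement covers the nilpotent
type $[3,3]$. Type $[4,2]$ has an $X_z$ of type $[2,2]$, so it is hollow by
(2) and (3) of the lemma. If the eigenvalues are $a,a,-a,-a,0,0$, with
$a\neq0$ semisimple, use (1) and (3).

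Three Jordan forms remain: type $[6]$, and those with blocks of size two for
$\pm a\neq0$ and rank $4$ or $5$. We exhibit hollow operators of each form.
For rank $4$, take a semisimple $h$ and a non-zero nilpotent $y$ in the two
factors of $\fk{o}_4=\fk{sl}_2\times\fk{sl}_2$. Then $h+y$ is a sum of three
elements of $C$, and the resulting map $\phi:K^6\to K^4$ is surjective. So
$X_\phi$ is hollow and similar to $(h+y)\oplus0$, as required.

For the other two forms, take
\[
X=\begin{bmatrix}M&S\\0&M\end{bmatrix},
\]
where $M\neq0$ is a skew-symmetric $3\times3$ matrix with kernel $Km$, and
$S$ is symmetric with zero diagonal and $m^tSm\neq0$. This $X$ is hollow and
has rank $5$. If $m^tm=0$, it has type $[6]$. Otherwise $M$ has eigenvectors
$m_\pm$ with eigenvalues $\pm a\neq0$, and $\tr S=0$ forces
$m_-^tSm_+\neq0$. So the eigenspace of $X$ for $a$ is a line. Scaling gives
all values of $a$.

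(c) Let first $k=4$, and let $X$ be nilpotent with $X^2\neq0$. By (b) and
Lemma \ref{lm:suff}(3), it suffices to find $z$ with $\rk X_z\geq4$. If
$\rk X\geq6$, any $z$ will do. Otherwise the type is $[6,1,1]$, $[4,2,2]$,
$[4,2,1,1]$, $[3,3,2]$ or $[3,3,1,1]$, and we take $z$ in the last
two-dimensional summand.

Next let $k=4$ with $X$ not nilpotent. Write $W=W_0\oplus W_1$, with $X$
nilpotent on $W_0$ and invertible on $W_1$. The Jordan blocks on $W_1$ come
in pairs with opposite eigenvalues. Choosing one block from each pair gives
a stable Lagrangian $L_1\subset W_1$ with a stable Lagrangian complement.
We distribute the choices so that $L_1$ has at most two blocks for each
eigenvalue. Put $L=L_0\oplus L_1$, with $L_0$ a stable Lagrangian of $W_0$.

If $\dim L_1\geq3$, then Lemma \ref{lm:suff}(4) applies when $\tau\neq0$,
and (1) and (3) apply when $\tau=0$. If $\dim L_1=2$, we can choose $L_1$
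with $\tau\neq0$, and (4) applies. If $\dim L_1=1$, then (4) applies provided
that $XL_0\neq0$. To arrange this, it suffices to find a $q$-isotropic
$u\in\ker X^2\setminus\ker X$, and to extend $\la u,Xu\ra$ to $L_0$. Such a
$u$ exists if $\dim(\ker X^2/\ker X)\geq2$. Otherwise, since
$\rk X|_{W_0}\geq2$, there is a nilpotent block of size at least $3$, and any
$u\in(\im X\cap\ker X^2)\setminus\ker X$ will do.

Finally let $k\geq5$, and use induction. By \cite[Lemma 3.6]{BD}, a
symplectic space of dimension at least $4$ with a symmetric form $q$ has a
symplectic plane $P$ on which $q$ vanishes. If $X$ is invertible, then $q$
has rank at least $2k-4$ on $P^\perp$, and we are done. If $X$ is singular of
rank at least $6$, use Lemma \ref{lm:suff}(3). If $\rk X\leq5$, then
$\dim\ker X\geq k$. Either $\ker X$ contains a symplectic plane, which we
split off, or it is Lagrangian, in which case $X^2=0$.
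\end{proof}

\subsection{The sets $kC$}

\begin{lm}\label{lm:plus}
Every $A\in\fk{o}_n$ of rank $2j$ has $\rho(A)\leq\max\{4,j+1\}$. If
$\rk A^2=1$, then $\rho(A)=j+1$.
\end{lm}

\begin{proof}
Let $r=\rk A^2$, which is the rank of $(.,.)$ on $\im A$. If $r=0$, then
$\rho(A)=j$. If $r=1$, then $A=u\wedge z+\sum_{i=2}^jz_i\wedge z_i'$, with
$z,z_i,z_i'$ in the radical of $\im A$. As $u$ is a sum of two isotropic
vectors of $z^\perp$, we get $\rho(A)\leq j+1$. Equality follows from
\eqref{eq:im} and Proposition \ref{prop:hollow}(a).

Let $r\geq2$ and $m=\max\{4,j+1\}$. There are vectors $u_1,\ldots,u_{m-j}$
that together with $\im A$ span a space on which $(.,.)$ has rank at least
$4$. Indeed, if $r\leq3$ and $j\geq2$, then $\im A$ has a non-zero radical,
and one vector raises the rank by two. If $j=1$, we have three vectors at our
disposal. Adding the terms $u_i\wedge0$ to an expression for $A$, we get
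$A=A_\phi$ with $\dim W=2m$ and $\rk X_\phi\geq4$. Now use
\eqref{eq:crit} and Proposition \ref{prop:hollow}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:o}]
By \eqref{eq:im} and Proposition \ref{prop:hollow}(a), the set $kC$ is
disjoint from $Z_k$. For $k=2$, the set $\overline{2C}\setminus2C$ is the
orbit $[3,2,2,1^{n-7}]$ by \cite[Proposition 1.5]{BD}, and this orbit lies in
$Z_2$. So let $k\geq3$ and $A\in\overline{kC}\setminus Z_k$.

If $\rk A=2k$, then $A\in kC$ by \eqref{eq:im} and Proposition
\ref{prop:hollow}; for $k=3$ the eigenvalue condition holds on all of
$\overline{3C}$. If $\rk A<2k$ and $k\geq4$, use Lemma \ref{lm:plus}.

There remains the case where $k=3$ and $\rk A\leq4$. By the eigenvalue
condition, either $A$ is nilpotent or its non-zero eigenvalues are
$a,a,-a,-a$. In the second case $A\in\fk{o}_4=\fk{sl}_2\times\fk{sl}_2$ has
a nilpotent component, so $\rho(A)\leq3$. Type $[5,1^{n-5}]$ is a rank $3$
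element of $\fk{sp}_4\cong\fk{o}_5$, and so has length at most $3$. All other
nilpotent elements of rank at most $4$ have $A^3=0$ and $\rk A^2\leq2$. They
are covered by Proposition \ref{prop:hollow}(a) and Lemma \ref{lm:plus}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:o}, and of Theorem \ref{thm:max}
for $\fk{o}_n$]
The two partitions in the first statement are those of the nilpotent
elements of $Z_k$. So this statement follows from Proposition
\ref{prop:hollow}, Lemma \ref{lm:plus} and the last paragraph.

An element of $Z_k$ satisfies $3\geq\rk A^2\geq4k-n$, so $Z_k$ is empty for
$n<4k-3$. For $n\geq4k-3$ and $k\geq3$, the orbit $[5,2^{2k-4},1,\ldots,1]$
lies in $Z_k\cap\overline{kC}$; when $k=3$, it lies in the closure of the
orbit $[7,1^{n-7}]\subset3C$. For $k=2$ use $[3,2,2,1^{n-7}]$. This proves
the second statement. For the third, take the direct sum of a semisimple
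element of rank $2$ and a nilpotent element of type
$[3,2^{2k-4},1,\ldots,1]$.

Finally, $k=\max\{4,\lfloor n/2\rfloor\}$ is the least number with
$\overline{kC}=\fk{o}_n$, and it satisfies $n<4k-3$.
\end{proof}

\section{The second course: the exceptional algebras}\label{sec:exc}

Proposition \ref{prop:sec} gives $\rgen$. We have to prove the upper bounds
for $\rmax$, and the lower bound $6$ for $E_6$ and $E_7$.

\subsection{Conventions and gradings}

Simple roots are numbered as in Bourbaki, long roots have squared length
$2$, and a tilde marks short roots. We use the Bala--Carter labels,
dimensions and weighted diagrams of nilpotent orbits \cite[Chapter 8]{CM}.
From the closure diagrams \cite[IV.2]{Sp} we need two facts.
\begin{itemize}
\item In $E_7$, the closure of every nilpotent orbit of dimension at least
$104$ contains the orbit $A_4+A_1$.
\item In $E_8$, the closure of every nilpotent orbit of dimension at least
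$210$ contains the orbit $E_8(a_7)$.
\end{itemize}
From Dynkin's tables \cite{Dy} we need the following.
\begin{itemize}
\item Regular nilpotent elements of the subsystems $B_4$ and $C_3+A_1$ of
$F_4$ lie in $F_4(a_1)$ and $F_4(a_2)$, and the orbit $F_4(a_3)$ meets $D_4$.
\item Regular nilpotent elements of $A_5+A_1\subset E_6$ and
$A_5+A_2\subset E_7$ lie in $E_6(a_3)$ and $E_7(a_5)$.
\item Subsystems of $E_8$ of the same type are conjugate, unless the type is
$4A_1$, $A_3+2A_1$, $2A_3$, $A_5+A_1$ or $A_7$.
\end{itemize}
If the long root vectors of a simple subalgebra lie in $C$, then length in
the subalgebra is an upper bound for length in $\g$. This applies to all
subalgebras in which we compute lengths below. In particular, a nilpotent
element of a subsystem subalgebra of rank $r$, with simply laced classical
factors, has length at most $r$.

The coefficient of one simple root, taken modulo its coefficient $m$ in the
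highest root, defines a $\ZZ/m$-grading of $\g$ \cite{Vi}. We use four of
these gradings.
\[
\begin{array}{c|c|c|l|l}
\g&\text{root}&m&\g_1&\\ \hline
G_2&\alpha_2&2&U\otimes S^3W&\dim U=\dim W=2\\
F_4&\alpha_2&3&U\otimes S^2W&\dim U=\dim W=3\\
E_8&\alpha_5&5&U\otimes\Lambda^2W&\dim U=\dim W=5\\
E_7&\alpha_4&4&U\otimes B\otimes B'&\dim U=2,\ \dim B=\dim B'=4
\end{array}
\]
In each case $\g_0$ is the product of the special linear algebras of the
spaces listed, and the highest weight vectors of $\g_1$ lie in $C$. The
centraliser of elements $x_i\in\g_1$ is graded, and its part of degree $-1$
is the annihilator of $\sum[\g_0,x_i]\subseteq\g_1$.

In the first three cases write $\g_1=U\otimes M$, and let $Y\subset M$ be the
cone of highest weight vectors. Linear sections of $\PP Y$ of complementary
dimension consist of $3$, $4$ and $5$ points, as in \cite{WY}, and these
points will provide our decompositions. Let $x_i=u_i\otimes p_i$ with
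$p_i\in Y$, and let $\Lambda$ be the span of the $p_i$. Since
$[\g_0,x_i]=U\otimes p_i+u_i\otimes T_{p_i}Y$, we have the following
criterion.
\begin{itemize}
\item[$(*)$] If the $u_i$ span $U$ and $\Lambda+T_{p_i}Y=M$ for all $i$,
then the centraliser of the $x_i$ is zero in degree $-1$.
\end{itemize}

\subsection{Type $G_2$}

Let $u_1,u_2$ and $x,y$ be bases of $U$ and $W$. The element
\[
u_1\otimes x^3+u_2\otimes xy^2=(u_1-\tfrac13u_2)\otimes x^3
+\tfrac16u_2\otimes(x+y)^3+\tfrac16u_2\otimes(x-y)^3
\]
is a sum of root vectors for a base, so it is regular nilpotent. An element
of $\g_0$ that centralises the three terms on the right preserves three lines
in $W$, and is therefore zero. In degree $1=-1$, the centraliser vanishes by
$(*)$. By Lemma \ref{lm:open}, all regular elements lie in $3C$.

The formula also shows that the short root vector $u_2\otimes xy^2$ lies in
$3C$. Every other non-regular element is semisimple, a long root vector or
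subregular nilpotent, and so is conjugate into $\fk{sl}_3$. Hence $3C=\g$.

\subsection{Type $F_4$}

Let $u_1,u_2,u_3$ and $x,y,z$ be bases of $U$ and $W$. If $\mu,\mu'$ are
monomials, the weights of $u_i\otimes\mu$ and $u_j\otimes\mu'$ have inner
product $\delta_{ij}-1+\frac12\mu\cdot\mu'$, where $\mu\cdot\mu'$ is the dot
product of the exponent vectors. Hence $u_1\otimes x^2$, $u_2\otimes y^2$,
$u_3\otimes xz$, $u_1\otimes yz$ are root vectors for a base. Also,
$\xi\in\g_1$ commutes with $u\otimes w^2$ if and only if
$\varphi(\xi)\in wW$ for all $\varphi\in U^*$ that vanish on $u$.

For $t^3=1$ put $v_t=tx+t^{-1}y+z$. Then
$v_t^2=(z^2+2xy)+t(y^2+2xz)+t^2(x^2+2yz)$. So the regular nilpotent element
$u_1\otimes(x^2+2yz)+u_2\otimes y^2+u_3\otimes2xz$ equals
\begin{equation}\label{eq:f4}
(u_2-u_3)\otimes y^2+\tfrac13\sum_t(tu_1+t^2u_3)\otimes v_t^2.
\end{equation}
We claim that these four terms have trivial centraliser. The four points $y$
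and $v_t$ are in general position in $\PP W$. This settles degree $0$, and
also degree $-1$ by $(*)$. Let $\xi$ be a centralising element of degree $1$.
If $\varphi_0$ vanishes on $u_1$ and $u_3$, then $\varphi_0(\xi)$ is
divisible by all three $v_t$, and so is zero. If $\varphi_t\neq0$ vanishes on
$u_2-u_3$ and $tu_1+t^2u_3$, then $\varphi_t(\xi)\in Kyv_t$. The three
$\varphi_t$ satisfy a linear relation with non-zero coefficients, whereas the
$yv_t$ are independent. Hence all $\varphi_t(\xi)$ vanish, and $\xi=0$. By
Lemma \ref{lm:open}, all regular elements lie in $4C$.

Now let $A=s+e$ be the Jordan decomposition of a non-regular element. Choose
a Levi subalgebra $\fk{m}$ in which $s$ is central and $e$ is distinguished.
If $\fk{m}$ contains no $\tilde A_2$, then it lies in a subalgebra
$\fk{o}_9$, and $A\in4C$ by Section \ref{sec:o}. The same conclusion holds
if $e$ has type $F_4(a_1)$ or $F_4(a_3)$, and also for type $C_3(a_1)$, where
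$e$ lies in the subsystem $B_2+A_1$ of $\fk{m}$. If $e$ has type
$\tilde A_2+A_1$ or $C_3$, then $s=0$, since otherwise $A$ would be regular.
Four cases remain.

{\em The orbit $\tilde A_2+A_1$.} It contains
$u_1\otimes(x^2+2yz)+u_3\otimes xz$, and both conics lie in the span of the
four squares in \eqref{eq:f4}.

{\em The orbit $F_4(a_2)$.} It contains
$u_1\otimes yz+u_2\otimes(y^2+z^2)+u_3\otimes xz$, which is regular in
$C_3+A_1$. The three conics lie in the span of the four squares $(y\pm z)^2$
and $(x\pm z)^2$.

{\em The orbit $C_3$.} Write the roots of the subalgebra
$\fk{sl}_2\times\fk{sp}_6$ as $\pm\gamma$ and $\pm\delta_i\pm\delta_j$,
$\pm2\delta_i$. The other roots are $\pm\gamma/2\pm\delta_i$ and
$\pm\gamma/2\pm\delta_1\pm\delta_2\pm\delta_3$. The roots
\[
\beta_1=-\gamma/2-\delta_2,\qquad\beta_2=\gamma/2+\delta_1,\qquad
\beta_3=-\gamma/2-\delta_1+\delta_2+\delta_3
\]
form a base of type $C_3$; put $e=\sum e_{\beta_i}$. Give
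$\gamma,\delta_1,\delta_2,\delta_3$ the degrees $0,1,-1,3$, so that $e$ has
degree $1$. We apply Lemma \ref{lm:lift} with $s=0$ to the four elements
$e_\gamma,-e_\gamma,e_{-\gamma},-e_{-\gamma}$.

An element $\xi$ of negative degree that commutes with these and with $e$
lies in $\fk{sp}_6$. It commutes separately with $e_{\beta_2}$ and with
$e_{\beta_1}+e_{\beta_3}$. Of the eight roots of $\fk{sp}_6$ of negative
degree, only $\delta_1-\delta_3$, $2\delta_2$ and $-2\delta_3$ fail to give a
root when added to $\beta_2$. So only these occur in $\xi$. In
$[\xi,e_{\beta_1}+e_{\beta_3}]$, the components along
$\beta_1+\delta_1-\delta_3$, $\beta_1+2\delta_2$ and $\beta_3-2\delta_3$ show
in turn that the three coefficients vanish. Thus $e\in4C$.

{\em The elements $s+e$ with $e$ of type $\tilde A_2$.} If $s=0$, then $e$ is
a rank $4$ element of $\fk{sp}_6$. So let $s\neq0$; it lies in the long
$\fk{sl}_3$ that centralises $\tilde A_2$. Use the $\ZZ$-grading given by an
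$\fk{sl}_2$-triple $(e,h,f)$ in $\tilde A_2$. Its degree zero part is
$\fk{o}_7\oplus Kh$, its degree two part is the spin module $\Delta$, and the
open orbit in $\Delta$ consists of the non-isotropic spinors. Any
non-isotropic $e'\in\Delta$ killed by $s$ belongs to a triple $(e',h,f')$ in
$\z(s)$, so $s+e'$ is conjugate to $s+e$ by Mal'cev's theorem. Moreover,
$\z(e')$ has no negative part. By Lemma \ref{lm:lift}, it suffices to write
$s$ as a sum of four long root elements of $\fk{o}_7$ such that the span of
their images in $\Delta$ contains such an $e'$.

As an $\fk{sl}_3$-module, $\Delta=K^3\oplus(K^3)^*\oplus T$, where $T$ is a
non-degenerate plane containing $e$. Suppose that $s$ is singular on $K^3$,
say $s=\operatorname{diag}(a,-a,0)$. Write $s=x_1+x_2+x_3-x_3$, with
$x_1,x_2$ in the upper left $\fk{sl}_2$ and $x_3$ a general rank one element
of $\fk{sl}_3$. The images span $K^3\oplus(K^3)^*$, and we take for $e'$ the
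sum of the third basis vector and its dual.

Suppose that $s$ is invertible on $K^3$. Let $\psi\in T$ be non-zero and
orthogonal to $e$. The stabiliser of $\psi$ in $\fk{o}_7$ has type $G_2$, and
our $\fk{sl}_3$ is the stabiliser of $e$ in it. Write $s=x_1+x_2+x_3$ in
$\fk{sl}_3$. We can split $x_3=x'+x''$ into long root elements of $G_2$ with
$x'\notin\fk{sl}_3$: split it inside $\fk{sl}_3$, and conjugate by a general
element of the short $\mathrm{SL}_2$ that centralises $x_3$. The common kernel
of $x_1,x_2,x',x''$ on $\psi^\perp$ lies in $\ker s\cap\psi^\perp=Ke$ and does
not contain $e$. So it is zero, and the images span $\psi^\perp$, which
contains $e$.

This proves that $4C=\g$.

\subsection{Type $E_6$: the upper bound}

Let $\JJ$ be the Albert algebra, with cubic norm $N$ and traceless part
$\JJ_0$. We use the following facts \cite[Chapter IX]{Ja}. The group $E_6$ is
transitive on $\{N=1\}$, and the stabiliser of $1$ is $F_4$. Two elements of
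$\JJ$ with the same minimal polynomial and the same generic minimal
polynomial are $F_4$-conjugate.

The $F_4$-equivariant map $\g\to\JJ_0$, $y\mapsto y\cdot1$, sends root
vectors outside $\fk{f}_4$ to weight vectors of non-zero weight. So the image
of $C$ contains all non-zero elements of $\JJ_0$ of square zero. Every
$x\in\JJ_0$ with $N(x)=0$ is conjugate to a singular traceless $3\times3$
matrix, and so is a sum of two traceless elements of square zero. Therefore
$x=y\cdot1$ for some $y\in2C$.

Let $A\in\g$, and suppose that some $v\in\JJ$ has $N(v)\neq0$ and $N(Av)=0$.
We may assume that $v=1$. Then $A-y$ kills $1$ for some $y\in2C$. Hence
$A-y\in\fk{f}_4\subseteq4C$, and $A\in6C$.

If there is no such $v$, then $N\circ A=cN$ with $c\neq0$, because $N$ is
irreducible. So $A$ is an invertible similitude of $N$, and so is its
semisimple part $s$. Choose a Cartan subalgebra containing $s$ and a root
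$\alpha$ with $\alpha(s)\neq0$. Conjugation by the operator $s$ preserves
$\g$, so it multiplies $e_\alpha$ by a scalar $r$. Thus
$(r-1)\lambda(s)=\alpha(s)$ for each of the six weights $\lambda$ of $\JJ$
such that $\lambda+\alpha$ is a weight. These six weights therefore agree on
$s$. Their differences span $\alpha^\perp$, so $s$ is a multiple of the
coroot $h_\alpha$. But $h_\alpha$ is singular on $\JJ$, a contradiction.
Hence $6C=\g$.

\subsection{Type $E_7$: the upper bound}\label{ssec:e7}

Let $a,a'$ be a basis of $U$, and let $b_1,\ldots,b_4$ and $c_1,\ldots,c_4$
be bases of $B$ and $B'$. The inner product of the weights of two basis
tensors is one less than the number of factors they share. Choose general
$f,g\in\la b_1,b_2,b_3\ra$, and put
\begin{gather*}
b_5=b_4+f,\quad b_6=b_4+g,\quad c_5=c_1+c_2+c_3+c_4,\quad c_6=-c_4-c_5,\\
x_i=a\otimes b_i\otimes c_i\quad(i=1,2,3),\qquad
x_i=a'\otimes b_i\otimes c_i\quad(i=4,5,6).
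\end{gather*}

\begin{lm}
The six elements $x_i$ have trivial centraliser, and their sum has type
$A_4+A_1$.
\end{lm}

\begin{proof}
The sum is
$a\otimes\sum_{i\leq3}b_i\otimes c_i+a'\otimes(v\otimes c_4+w\otimes\varphi)$,
where $v=f-2g$, $w=f-g$ and $\varphi=c_1+c_2+c_3$. Regard $c_1,c_2,c_3$ as
the basis dual to $b_1,b_2,b_3$. By adding a multiple of $\varphi$ to $c_4$
we can arrange that $\varphi(w)=0$. In suitable new bases, the sum is then
\[
a\otimes(b_1\otimes c_1+b_2\otimes c_2+b_3\otimes c_3)
+a'\otimes(b_2\otimes c_3+b_3\otimes c_4).
\]
These five roots form a base of type $A_4+A_1$. We return to the original
bases and compute the centraliser degree by degree.

In degree $0$, the first five $b_i$ are in general position, as are the first
five $c_i$. So the components in $\fk{sl}(B)$ and $\fk{sl}(B')$ vanish, and
then so does the component in $\fk{sl}(U)$.

In degree $1$, the element $a\otimes\xi+a'\otimes\xi'$ commutes with $x_i$ if
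and only if $\xi'$ (for $i\leq3$) or $\xi$ (for $i\geq4$) maps to zero in
$B/b_i\otimes B'/c_i$. The conditions for $i=1,2,3$ give $\xi'=0$. Those for
$i=4,5$ give $\xi\in\la b_4\otimes c_5,b_5\otimes c_4\ra$, and then the one
for $i=6$ gives $\xi=0$.

In degree $2$, an element $\xi\in\Lambda^2B\otimes\Lambda^2B'$ commutes with
$x_i$ if and only if it maps to zero in
$\Lambda^2(B/b_i)\otimes\Lambda^2(B'/c_i)$. Identify $B'$ with $B$ so that
$Kb_i=Kc_i$ for $i\leq5$. The first four conditions say that $\xi$ is a
combination of the six tensors $(b_j\wedge b_k)\otimes(b_l\wedge b_m)$ with
$\{j,k,l,m\}=\{1,2,3,4\}$. In a suitable basis $p,q,r$ of $\Lambda^2(B/b_5)$,
their images are multiples of $p\otimes(q-r)$, $(q-r)\otimes p$ and the
cyclic permutations of these. They satisfy exactly one linear relation. So
$\xi$ is a multiple of the Pl\"ucker form, which does satisfy the first five
conditions. That form satisfies the sixth condition only if $Kb_6=Kc_6$,
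which fails for general $g$.

In degree $-1$, a centralising element is a pair $\eta,\eta'$ of bilinear
forms on $B\times B'$, both vanishing on all pairs $(b_i,c_i)$. In addition,
$b_i$ and $c_i$ lie in the left and right kernels of $\eta$ for $i\leq3$, and
of $\eta'$ for $i\geq4$. From $\eta(b_4,c_4)=0$ we get $\eta=0$. Next,
$\eta'=\beta\otimes\gamma$, where $\beta\neq0$ vanishes on $b_4,f,g$, and
$\gamma(c_4)=0$. For $i\leq3$ we have $\beta(b_i)\neq0$, so $\gamma(c_i)=0$.
Hence $\eta'=0$.
\end{proof}

By Lemma \ref{lm:open}, every $A$ with $\dim GA\geq104$ lies in $6C$. So let
$A=s+e$ have $\dim\z(A)>29$. If $s=0$, then $e$ is not distinguished. It lies
in a Levi subalgebra of semisimple rank at most $6$, and so has length at
most $6$.

If $s\neq0$, we show that $A$ commutes with a root $\fk{sl}_2$. It then lies
in $\fk{o}_{12}$, and has length at most $6$. Suppose that $A$ commutes with
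no root $\fk{sl}_2$, and consider the component of $e$ in a simple factor of
$\z(s)$ of rank $r\leq6$.
\begin{itemize}
\item In type $A_r$, its partition has at most one part $1$. So its
centraliser in the factor has dimension at most
$\lceil(r+1)^2/2\rceil-1\leq4r$.
\item In type $D_r$, its partition has no part $2$ and at most three parts
$1$. The largest centralisers occur for $[3^2,1^2]$, $[3^3,1]$ and
$[3^3,1^3]$. Their dimensions are $10$, $15$ and $24$, again at most $4r$.
\item In type $E_6$, all nilpotent orbits of dimension below $50$ meet the
Levi subalgebra $A_5$, which commutes with a root $\fk{sl}_2$. So the
centraliser has dimension at most $28$.
\end{itemize}
Adding the centre of $\z(s)$, we get $\dim\z(A)\leq29$, a contradiction.
Hence $6C=\g$.

\subsection{Types $E_6$ and $E_7$: the lower bound}

Let $A$ be a minuscule coweight. Its orbit has dimension $32$ or $54$,
respectively. It is invertible on the module of dimension $27$ or $56$, where
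its eigenvalues are $\frac43,\frac13,-\frac23$ (up to a common sign) or
$\pm\frac32,\pm\frac12$. Suppose that $A=x_1+\dots+x_5$ with $x_i\in C$, and
put $x_0=-A$. Following Scott \cite{Sc}, consider the complex
\[
\g\longrightarrow\bigoplus_{i=0}^5[x_i,\g]\longrightarrow\g,
\]
whose maps are $y\mapsto([x_i,y])_i$ and the sum. If the $x_i$ had trivial
centraliser, the first map would be injective and the second surjective.
This would give $2\dim\g\leq5\dim C+\dim GA$, that is, $156\leq142$ or
$266\leq224$. So the $x_i$ centralise a non-zero element, and therefore lie
in a proper parabolic subalgebra.

Take a minimal parabolic subalgebra among those containing the $x_i$, and a
Levi factor $\fk{m}$ of it containing $A$. The projection of each $x_i$ to
$\fk{m}$ lies in $\overline C$. It is therefore zero or a long root element
of one simple factor, and these projections add up to $A$. By minimality, the
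projections in a given factor lie in no proper parabolic subalgebra of that
factor. So there are at least $r+1$ of them in a factor $A_r$, and at least
$r$ in a factor $D_r$, since fewer would kill a common vector, isotropic in
the orthogonal case. Hence $[\fk{m},\fk{m}]$ has one of the types
\[
A_1,\ A_2,\ A_3,\ A_4,\ 2A_1,\ A_2+A_1,\ D_4,\ D_5,\ E_6.
\]
A proper Levi subalgebra of such a type is conjugate into the Levi subalgebra
$D_5$ of $E_6$, respectively $E_6$ of $E_7$. The semisimple part of the
latter kills a non-zero vector of the minuscule module. Since
$A\in[\fk{m},\fk{m}]$ is invertible there, we have a contradiction. Thus
$\rho(A)=6$.

\subsection{Type $E_8$}

Here $Y$ is the cone over the Grassmannian of planes in $W$, which has
codimension $3$ and degree $5$. So a general four-dimensional subspace
$\Lambda\subset\Lambda^2W$ meets $Y$ transversally in five lines $Kp_i$, any
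four of which span $\Lambda$. Scale the $p_i$ so that $\sum p_i=0$. Let
$u_1,\ldots,u_5$ be a basis of $U$, and put $x_i=u_i\otimes p_i$.

\begin{lm}
The five elements $x_i$ have trivial centraliser, and their sum has type
$E_8(a_7)$.
\end{lm}

\begin{proof}
The sum $e=\sum_{i\leq4}(u_i-u_5)\otimes p_i$ is a general element of
$U'\otimes\Lambda^2W$, where $U'$ is a hyperplane in $U$. This space is the
degree two part for the weighted diagram of $E_8(a_7)$, which has a single
non-zero label, at $\alpha_5$. So $e$ lies in that orbit. As the orbit is
distinguished, no non-zero element of $\fk{sl}(W)$ centralises $e$.

Let $P_i\subset W$ be the plane of $p_i$. Any two of the $P_i$ meet
trivially, and any three span $W$, since otherwise $\PP\Lambda\cap\PP Y$
would contain a line or a conic. Also, no non-zero $\xi\in\Lambda^2W$
satisfies $\xi\wedge\Lambda=0$. Indeed, the kernel of wedging with $\xi$ has
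dimension $7$ or $5$, according as $\xi$ has rank $2$ or $4$. So the
subspaces $\Lambda$ admitting such a $\xi$ form families of dimension at most
$6+12$ and $9+4$, in a Grassmannian of dimension $24$.

A centralising element $(a,b)$ of degree $0$ satisfies
$au_i=-\lambda_iu_i$ and $bp_i=\lambda_ip_i$. The relation among the $p_i$
forces the $\lambda_i$ to be equal. Hence $a=0$, and then $b=0$ by the first
paragraph.

We have $\g_2=\Lambda^2U\otimes W^*$ and $\g_3=\Lambda^3U\otimes W$. On
$\g_1$, $\g_2$ and $\g_3$, the map $\ad x_i$ is, up to non-zero scalars,
wedging with $u_i$ in the first factor, together with wedging or contracting
with $p_i$ in the second. Expand a centralising element in the basis of
$\Lambda^jU$ given by the $u_i$. In degree $1$, each coefficient wedges to
zero with four of the $p_i$. In degree $2$, each coefficient is a linear form
vanishing on three of the $P_i$. In degree $3$, each coefficient lies in two
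of the $P_i$. So all coefficients vanish. Degree $4$ is covered by $(*)$.
\end{proof}

By Lemma \ref{lm:open}, every $A$ with $\dim GA\geq210$ lies in $5C$. Let now
$A=s+e$ have $\dim GA\leq208$. We shall use the following subsets of $5C$,
all provided by earlier results.
\begin{enumerate}
\item[(i)] The elements of $\fk{o}_{16}$ that have rank at most $8$, or that
have rank $10$ and $\rk A^2\geq4$.
\item[(ii)] The set $\fk{f}_4+\overline C$, where
$\fk{f}_4\subset\fk{e}_6\subset\g$.
\item[(iii)] The centraliser $\fk{o}_{10}$ of a subsystem subalgebra of type
$A_3$.
\end{enumerate}

{\em Nilpotent elements.} Orbits whose Bala--Carter label has rank at most
$5$ lie in $5C$, and so does $E_8(a_7)$. There are seventeen other orbits of
dimension at most $208$, and they fall into four groups.

For $D_4+A_2$, $D_4(a_1)+A_2$, $D_5+A_1$, $D_5(a_1)+A_1$ and $D_6(a_2)$, the
component in $D_r$ has two Jordan blocks. It has length $r-1$ by Corollary
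\ref{cor:o}, so the total length is at most $5$.

The orbits $2A_3$, $A_3+A_2+A_1$ and $A_4+2A_1$ contain the elements of
$\fk{o}_{16}$ with partitions $[5,4,4,1^3]$, $[5,3,3,2,2,1]$ and
$[5,5,3,1^3]$. So (i) applies.

The orbits $2A_2+A_1$, $A_5$ and $E_6(a_3)$ meet $\fk{f}_4$, since each is
represented by a sum of root vectors over a symmetric part of the extended
diagram of $E_6$. So (ii) applies to $2A_2+2A_1$, $A_5+A_1$, $E_6(a_3)$ and
$E_6(a_3)+A_1$.

The orbit $A_4+A_2$ lies in $4C$. Indeed, in the notation of Subsection
\ref{ssec:e7}, it contains
\[
\sum_{i=1}^3(a\otimes b_i\otimes c_i+a'\otimes b_i\otimes c_{i+1})
=\frac14\sum_{t^4=1}(a+t^{-1}a')\otimes\sum_{i=1}^3t^{-i}b_i\otimes
\sum_{j=1}^4t^jc_j.
\]
Each of the orbits $A_4+A_2+A_1$, $A_4+A_3$, $E_7(a_5)$ and $D_5(a_1)+A_2$
contains the sum of a root vector and an element of type $A_4+A_2$. For
$E_7(a_5)$, use the subsystem $A_5+A_2$. For the last orbit, note that
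$e_{\epsilon_3+\epsilon_4}+\sum_{i\leq4}e_{\epsilon_i-\epsilon_{i+1}}
\in\fk{o}_{10}$ has partition $[7,3]$.

{\em Elements with $s\neq0$.} We have $\dim\z(A)\geq40$, so the Levi
subalgebra $\z(s)$ has dimension at least $40$. If it has type $A_5+A_1$ or
$A_4+A_3$, then $e=0$ and (iii) applies. Otherwise it has a simple factor
from the table below. The component $e'$ of $e$ in this factor has an orbit,
within the factor, of dimension at most $\dim\z(s)-40$. This gives the
following bounds.
\[
\begin{array}{c|ccccccc}
\text{factor}&D_5&A_6&A_7&D_6&D_7&E_6&E_7\\ \hline
\text{bound}&14&12&24&28&52&42&94
\end{array}
\]

For $D_5$, the element $e'$ is zero or a root vector. For $A_6$ and $A_7$ it
has at least four Jordan blocks of size one. In these cases (iii) applies.

For $D_6$ and $D_7$ we have $A\in\fk{o}_{16}$, and $s$ has rank at most $4$
and $2$, respectively. The rank of $e$ is at most $4$ and $6$, respectively,
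because the smallest orbits of larger rank, $[2^6]$ and $[3,3,2^4]$, have
dimensions $30$ and $54$. So (i) applies.

For $E_6$ we have $A=y+e'$, with $y$ in the $\fk{sl}_3$ that centralises
$\fk{e}_6$, so that $\rho(y)\leq3$. Either $e'$ is a sum of at most two root
vectors, or it has type $3A_1$. In the latter case, conjugate the subsystem
$A_2+3A_1$ to $A_2+A_1+D_2\subset D_8$. Then $A$ has rank at most $6+2+2$,
with equality only if $y$ is invertible. So (i) applies.

For $E_7$, the element $s$ is a multiple of the highest coroot $h_\theta$,
and $\rho(s)=2$. We are done if $\rho(e)\leq3$. This holds for sums of at
most three root vectors. By Corollary \ref{cor:o}, it also holds for
$A_2+2A_1=[3,3,3,1]$ and $D_4(a_1)=[5,3]$. The remaining orbits of $E_7$ of
dimension at most $94$ are
\[
4A_1,\quad2A_2,\quad2A_2+A_1,\quad(A_3+A_1)',\quad(A_3+A_1)'',\quad
A_3+2A_1,\quad A_2+3A_1.
\]
Let $\fk{sl}_6$ be given by the nodes $2,4,5,6,7$ of $E_7$. It commutes with
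an $A_2$ in $E_7$. So together with the $\fk{sl}_2$ of $\theta$ it lies in an
$\fk{e}_6$, and $Kh_\theta+\fk{sp}_6$ lies in an $\fk{f}_4$. The first six
orbits are represented by the sets of nodes
\[
\{2,3,5,7\},\ \{2,4,6,7\},\ \{1,2,4,6,7\},\ \{3,5,6,7\},\ \{2,5,6,7\},\
\{2,3,5,6,7\}.
\]
After removing node $1$ or $3$ where it occurs, we are left with an element
of $\fk{sl}_6$ of type $[2,2,2]$, $[3,3]$, $[4,1,1]$ or $[4,2]$. All of these
are conjugate into $\fk{sp}_6$, so (ii) applies.

Finally, let $e$ have type $A_2+3A_1$. Together with $\theta$, its roots
generate a subsystem $A_2+4A_1$, which is conjugate to
$A_2+D_2+D_2\subset D_8$. There $A$ has rank $4+4+2$ and $\rk A^2\geq4$, so
(i) applies. Hence $5C=\g$, and the proof of Theorem \ref{thm:max} is
complete.

\section{Conclusion and open questions}

The maximal length is now known for every simple Lie algebra, and the length
of every element is known for the classical ones.

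Baur and Draisma asked whether $\rmax$ is related to the least number $t$ of
elements of $C$ that generate $\g$, which was computed in \cite{CSUW}.
Terracini's lemma gives $\rgen\leq t$, but neither inequality between $\rmax$
and $t$ holds in general. We have $\rmax=t-1$ for $G_2$, $F_4$ and
$\fk{o}_{2m+1}$ with $m\geq4$, and $\rmax=t+1$ for $E_6$ and $E_7$. In all
other cases $\rmax=t$.

We have not determined the length of every element of an exceptional
algebra. The most interesting part of that problem is to list the elements of
length $6$ in $E_6$ and $E_7$. Our argument for the lower bound shows that
they include all semisimple elements that are invertible on the minuscule
module and whose orbits have dimension less than $46$ and $96$, respectively.
It would also be good to have a proof of Theorem \ref{thm:max} that does not
use the classification of nilpotent orbits.

\end{document}
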